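\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\GG}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\KQ}{K\!\mathcal Q}
\newcommand{\rr}{\mathbf r}
\newcommand{\ww}{\mathbf w}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\zz}{\mathbf z}
\newcommand{\Hom}{\mathit{Hom}}
\newcommand{\wt}{\widetilde}
\newcommand{\minus}{\smallsetminus}

\begin{document}

\title[A sorting proof of the stable component formula]
{A sorting proof of the stable component formula for quiver $K$-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Miller's stable double component formula for
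$K$-theoretic quiver polynomials, starting from the Fomin--Kirillov
formula for Grothendieck polynomials.  Each crossing tile of a pipe
dream is viewed as a device that sorts two letters.  The Demazure
product of a lacing diagram is then computed by a one-line recursion on
words, and rank stability follows by padding the words with letters
that are never compared.
\end{abstract}

\maketitle

\section*{Introduction}

Rank conditions on a sequence $E_0\to\cdots\to E_n$ of vector bundle
maps cut out a degeneracy locus whose class is given by a universal
polynomial.  Buch and Fulton found these polynomials in cohomology
\cite{BF99}, and Buch found them in $K$-theory \cite{Buch02}.  Their
coefficients were conjectured to be nonnegative in the first case and
to alternate in sign in the second.  Knutson, Miller, and Shimozono
settled the first conjecture with a \emph{component formula}, a sum over
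lacing diagrams \cite{KMS}.  Miller \cite{Mil05} and Buch \cite{Buch05}
independently settled the second by extending that formula to
$K$-theory.

Our purpose is to reprove Miller's \emph{stable double component
formula} \cite[Theorem~12]{Mil05}, which is Theorem~\ref{t:main} below.
Miller's argument passes back and forth between nonreduced and reduced
pipe dreams.  It uses the structure of subword complexes \cite{KM04},
chute moves \cite{BB93}, and two results of \cite{KMS} on reduced pipe
dreams for large ranks.  Buch's argument, which proves more
(Remark~\ref{r:buch}), uses Yang--Baxter transformations of diagrams,
a description of the lacing diagrams as factor sequences, and a
supersymmetry property.  The proof here needs none of these.  Apart
from basic facts about permutations and the definitions of the
polynomials involved, its only input is the formula of Fomin and
Kirillov \cite{FK94}.

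We keep the outline of \cite[Section~6]{KMS}, \cite{Yong05}, and
\cite{Mil05}: expand in pipe dreams, discard those that vanish in the
limit, and factor the rest.  The difficulty in that outline is to
control the pipe dreams as all ranks increase by~$m$, and two
observations remove it.  First, the relevant permutation fixes its last
$m$ letters, which bounds the position of every cross, whether or not
the pipe dream is reduced.  Second, the Demazure product of a lacing
diagram obeys the recursion~\eqref{e:rec}, in which increasing the ranks
only pads each word at both ends.

The action of Demazure products by sorting is classical (see
\cite{HST}), as is its expression by labeled tiles (compare the lattice
models of \cite{BFHTW}).  The recursion is a version, for words, of
Buch's factorization of the Zelevinsky permutation in the degenerate
Hecke algebra \cite{Buch05}.  Lindberg and Rajchgot \cite{LR25} adapted
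that factorization to reprove the nonstable component formula of
\cite{KKR19} for arbitrary orientations.  Rectangles of tiles chained
corner to corner also appear in work of Elkin \cite{Elk25}.  The short
proofs of the component formula in \cite{BFR05} apply to cohomology.

\subsection*{Organization}
Section~\ref{s:ratio} defines double quiver $K$-polynomials.
Section~\ref{s:pipe} sets up the sorting rule and expands these
polynomials in pipe dreams.  The recursion is derived in
Section~\ref{s:lace}, and Section~\ref{s:pad} deduces rank stability
from it.  The main theorem is stated and proved in
Section~\ref{s:main}.  Section~\ref{s:sign} recalls how sign alternation
follows.

\section{Ratios of Grothendieck polynomials}\label{s:ratio}

A permutation $v\in S_\infty=\bigcup_k S_k$ is identified with the word
$v(1)v(2)\cdots$ and with the matrix having $1$'s in the cells
$(p,v(p))$.  Its length is $l(v)$, and $i$ is a \emph{descent} of $v$ if
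$v(i)>v(i+1)$.  Write $s_i$ for the transposition of $i$ and $i+1$.

A $k\times\ell$ \emph{partial permutation} $w$ is the northwest
$k\times\ell$ corner of a permutation matrix.  The permutations with
corner $w$ form one double coset, obtained by permuting the rows after
the $k$th and the columns after the $\ell$th.  So there is a unique
shortest one, $\wt w\in S_{k+\ell}$.  A permutation $u$ has the form
$\wt w$ for a $k\times\ell$ partial permutation $w$ exactly when
\begin{equation}\label{e:partial}
 u\text{ has no descent}>k
 \quad\text{and}\quad
 u^{-1}\text{ has no descent}>\ell .
\end{equation}
For a permutation or partial permutation $w$, let $m+w$ be the block
diagonal matrix formed by an $m\times m$ identity matrix followed
by~$w$.  By~\eqref{e:partial}, the shortest completion of $m+w$ is
$m+\wt w$.

The \emph{double Grothendieck polynomials} $\GG_v(\zz/\dot\zz)$ of
\cite{LS82} equal $\prod_{p+q\le k}(1-z_p/\dot z_q)$ for the longest
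element of $S_k$, and satisfy
\[
 \GG_{vs_i}=\frac{z_{i+1}\GG_v-z_i\,(\GG_v|_{z_i\leftrightarrow z_{i+1}})}
 {z_{i+1}-z_i}
\]
when $i$ is a descent of~$v$.  In particular, $\GG_v$ is symmetric in
$z_i$ and $z_{i+1}$ when $i$ is not a descent of~$v$.  For partial
permutations, put $\GG_w=\GG_{\wt w}$.

Fix ranks $r_0,\dots,r_n$ with sum $d$.  Cut the $d\times d$ grid into
block rows, numbered $0,\dots,n$ from the top, and block columns,
numbered $0,\dots,n$ \emph{from the right}, so that the block $B_{ji}$ in
block row $j$ and block column $i$ has size $r_j\times r_i$.  The blocks
$B_{jj}$ form the \emph{antidiagonal}, and the blocks $B_{j-1,j}$ form
the \emph{superantidiagonal}.  Let $D$ be the Ferrers shape made of the
blocks $B_{ji}$ with $i\ge j+2$.

A \emph{Zelevinsky permutation} is a matrix $v\in S_d$ that vanishes on
$D$ and whose $1$'s run from northwest to southeast in each block row
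and each block column.  Its \emph{rank array} $\rr=(r_{ij})_{i\le j}$
records the number $r_{ij}$ of $1$'s in the blocks weakly southeast of
$B_{ji}$; thus $r_{jj}=r_j$.  The rank array determines the number of
$1$'s in each block, and hence determines $v$, which is written
$v(\rr)$.  One Zelevinsky permutation has entrywise largest rank array
(see Proposition~\ref{p:pipe}), and it is written $v(\Hom)$.

Take alphabets $\xx^j=x^j_1,\dots,x^j_{r_j}$ and
$\yy^j=y^j_1,\dots,y^j_{r_j}$.  Concatenate them to get
$\xx=\xx^0,\dots,\xx^n$, which labels the rows, and
$\yy=\yy^n,\dots,\yy^0$, which labels the columns.

\begin{defn}[\cite{KMS,Mil05}]
The \textbf{double quiver $K$-polynomial} of $\rr$ and the
\textbf{codimension} of $\rr$ are
\[
 \KQ_\rr(\xx/\yy)=\frac{\GG_{v(\rr)}(\xx/\yy)}{\GG_{v(\Hom)}(\xx/\yy)}
 \qquad\text{and}\qquad
 d(\rr)=l(v(\rr))-l(v(\Hom)).
\]
\end{defn}

\section{Pipe dreams as sorting networks}\label{s:pipe}

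Let $A$ be a word of distinct integers.  Write $A*s_i$ for the result of
putting its $i$th and $(i+1)$st letters in decreasing order.  These
operators are idempotent and satisfy the braid and commutation
relations.  So $A*u$ can be defined using any reduced word for~$u$, and
every sequence of simple transpositions acts as a single permutation,
its \emph{Demazure product}.  This permutation is the result of applying
the sequence to $123\cdots$.  Reversing the sequence inverts its
Demazure product, and passing to a subsequence weakly lowers it in
Bruhat order.

A $k\times\ell$ \emph{pipe dream} is a subset $P$ of the $k\times\ell$
grid.  Its cells are called \emph{crosses}, and the other cells are
\emph{elbows}.  The \emph{index} of the cell $(p,q)$ is $p+q-1$.  Read
the rows from top to bottom, each from right to left, and record $s_i$
for each cross of index~$i$.  The Demazure product of this sequence is
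$\delta(P)\in S_{k+\ell}$.  Let $\PP(u)$ be the set of pipe dreams with
$\delta(P)=u$, regarded as sets of cells; it is nonempty for every~$u$.
The formula of Fomin and Kirillov \cite[Theorem~2.3]{FK94} (see also
\cite[Section~2]{Buch05}) is
\begin{equation}\label{e:FK}
 \GG_u(\zz/\dot\zz)=\sum_{P\in\PP(u)}(-1)^{|P|-l(u)}
 \prod_{(p,q)\in P}(1-z_p/\dot z_q).
\end{equation}

We use three immediate consequences of the definition of~$\delta$.
\begin{enumerate}
\item[(a)] Transposing $P$ inverts $\delta(P)$, since it reverses the
sequence up to commutations.  The $180^\circ$ rotation $\check P$
reverses the sequence and replaces $s_i$ by $s_{k+\ell-i}$.  Hence
$\delta(\check P)=\omega\,\delta(P)^{-1}\omega$, where $\omega$ is the
longest element of $S_{k+\ell}$.
\item[(b)] If $\delta(P)\in S_N$, then every cross has index less
than~$N$.  Indeed, a cross of index $i$ forces $s_i\le\delta(P)$.
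\item[(c)] If $w$ is a $k\times\ell$ partial permutation, then every
$P\in\PP(\wt w)$ fits in the $k\times\ell$ grid.  Indeed, the last cross
read lies in the lowest occupied row, and its index is a descent of
$\wt w$, hence at most~$k$.  For columns, transpose.
\end{enumerate}

Now let letters travel south and west through a pipe dream.  Each cell
receives one letter from the north and one from the east.  An elbow
sends the north letter west and the east letter south.  \emph{A cross
sends the larger letter west and the smaller letter south.}

\begin{lemma}\label{l:sort}
Feed a word $A$ of length $\ell+k$ into a $k\times\ell$ pipe dream $P$,
along the north side from left to right and then down the east side.
The output, read down the west side and then along the south side from
left to right, is $A*\delta(P)$.
\end{lemma}

\begin{proof}
Process the cells in reading order.  When $(p,q)$ is next, list the
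letters as follows: the $p-1$ that have left to the west, those in
columns $1,\dots,q$, the one moving west in row~$p$, those in columns
$q+1,\dots,\ell$, and those still waiting in the east.  The list starts
as $A$ and ends as the output.  The north and east letters of $(p,q)$
occupy positions $p+q-1$ and $p+q$, and these positions are taken over
by its west and south letters.  So an elbow leaves the list unchanged,
while a cross applies $s_{p+q-1}$.
\end{proof}

Feed $1,2,\dots,2d$ into a $d\times d$ pipe dream~$P$.  The letter $q$
enters at the top of column $q$, and $\delta(P)(p)$ leaves at the west
end of row~$p$.  A cross creates one inversion if its letters go
straight through, and none otherwise.

\begin{lemma}\label{l:ferrers}
The matrix $\delta(P)$ vanishes on $D$ if and only if $P\supseteq D$.  In
that case the letters go straight through every cell of $D$, and
$l(\delta(P))\ge|D|$ with equality if and only if $P=D$.
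\end{lemma}

\begin{proof}
Let $E$ be any Ferrers shape contained in~$P$.  A letter entering
column $q$ from the east exceeds~$q$.  By induction down the column,
each cell $(p,q)\in E$ therefore receives $q$ from the north, and both
of its letters go straight through.  So the letter leaving row $p$
exceeds the length of row $p$ of $E$; that is, $\delta(P)$ vanishes
on~$E$.

If $P\not\supseteq D$, choose an elbow $(p,q)\in D$ such that all other
cells weakly northwest of it are crosses.  These cells form a Ferrers
shape.  So the letter $q$ goes straight down to $(p,q)$, turns, and goes
straight out, giving $\delta(P)(p)=q$.

Finally, let $P\supseteq D$, so each cross of $D$ creates an inversion.
Suppose $P\ne D$, and let the first cross read outside $D$ lie in
row~$p$.  Each earlier row $p'$ is left-justified, so it only moves one
letter forward to position~$p'$.  Thus the letters in positions $\ge p$
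are still increasing when this cross is read, and it creates an
inversion too.
\end{proof}

The next statement is the pipe formula \cite[Theorem~3]{Mil05}.  Give
each cell a \emph{weight} by reversing every alphabet: the cell of
$B_{ji}$ in the $a$th row from the bottom and the $b$th column from the
right has weight $1-x^j_a/y^i_b$.

\begin{prop}\label{p:pipe}
We have $v(\Hom)=\delta(D)$, of length $|D|$.  Moreover $\KQ_\rr$ is
symmetric in each of the $2n+2$ alphabets, and
\[
 \KQ_\rr(\xx/\yy)=\sum_{P\in\PP(v(\rr))}(-1)^{|P\minus D|-d(\rr)}
 \prod_{c\in P\minus D}\operatorname{weight}(c).
\]
\end{prop}

\begin{proof}
By Lemma~\ref{l:ferrers}, $\delta(D)$ is the least permutation in Bruhat
order that vanishes on~$D$.  Exchanging rows within a block row, or
columns within a block column, preserves vanishing on~$D$.  Minimality
therefore makes $\delta(D)$ a Zelevinsky permutation.  The number of
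$1$'s in a southeast submatrix weakly decreases going up in Bruhat
order, so $\delta(D)$ has the largest rank array.
Lemma~\ref{l:ferrers} also shows that its length is $|D|$ and that $D$
is its only pipe dream.

A Zelevinsky permutation has no descent inside a block row, so its
Grothendieck polynomial is symmetric in each~$\xx^j$.  The same holds
for each $\yy^j$, because \eqref{e:FK} and (a) give
$\GG_v(\zz/\dot\zz)=\GG_{v^{-1}}(\dot\zz^{-1}/\zz^{-1})$.  We may thus
reverse every alphabet before applying~\eqref{e:FK} to the numerator
and denominator of~$\KQ_\rr$.  The denominator is the product of the
weights in $D$, and every pipe dream in the numerator contains~$D$.
\end{proof}

\section{Demazure products of lacing diagrams}\label{s:lace}

Given pipe dreams $P_j$ of size $r_{j-1}\times r_j$ for $j=1,\dots,n$,
let $P(P_1,\dots,P_n)$ be the $d\times d$ pipe dream consisting of $D$
together with a copy of each $P_j$ in the block $B_{j-1,j}$.  Cut the
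word $12\cdots d$ as $Y_n\cdots Y_1Y_0$, where $Y_j$ lists the columns
in block column~$j$.  For $n=3$ the picture is as follows, with $+$
marking the blocks of $D$ and blank blocks filled by elbows.
\[
\begin{array}{c|c|c|c|c|}
\multicolumn{1}{c}{}&\multicolumn{1}{c}{Y_3}&\multicolumn{1}{c}{Y_2}&
\multicolumn{1}{c}{Y_1}&\multicolumn{1}{c}{Y_0}\\ \cline{2-5}
X_0&+&+&P_1&\\ \cline{2-5}
X_1&+&P_2&&\\ \cline{2-5}
X_2&P_3&&&\\ \cline{2-5}
X_3&&&&\\ \cline{2-5}
\end{array}
\]

\begin{prop}\label{p:rec}
Define words $X_j$ and $C_j$ of length $r_j$ by
\begin{equation}\label{e:rec}
 C_0=Y_0,\qquad X_{j-1}C_j=(Y_jC_{j-1})*\delta(P_j),\qquad X_n=C_n.
\end{equation}
Then the Demazure product of $P(P_1,\dots,P_n)$ is $X_0X_1\cdots X_n$.
\end{prop}

\begin{proof}
Let $C_j$ be the word entering the antidiagonal block $B_{jj}$ from the
north, and let $X_j$ be the word leaving block row $j$ to the west.
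Since $B_{jj}$ is a square of elbows, Lemma~\ref{l:sort} shows that $C_j$
is also the word leaving $B_{jj}$ to the west.  In particular $C_0=Y_0$
and $X_n=C_n$.  Letters go straight through $D$ by
Lemma~\ref{l:ferrers}.  Hence $P_j$ receives $Y_j$ from the north and
$C_{j-1}$ from the east, and it emits $X_{j-1}$ to the west and $C_j$ to
the south.  Apply Lemma~\ref{l:sort} to~$P_j$.
\end{proof}

A \emph{lacing diagram} is a list $\ww=(w_1,\dots,w_n)$ in which $w_j$
is an $r_{j-1}\times r_j$ partial permutation.  Its length is
$l(\ww)=\sum_j l(\wt w_j)$.  Choose pipe dreams $P_j$ with
$\check P_j\in\PP(\wt w_j)$, which is possible by~(c).  By~(a),
$\delta(P_j)$ equals
\[
 w_j^\circ:=\omega\,\wt w_j^{\,-1}\omega\in S_{r_{j-1}+r_j}.
\]
So Proposition~\ref{p:rec} shows that the Demazure product of
$P(P_1,\dots,P_n)$ depends only on~$\ww$.  Call it~$v_\ww$.

\begin{defn}[\cite{Mil05}]
The lacing diagram $\ww$ has \textbf{Demazure product} $\rr$ if
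$v_\ww=v(\rr)$.  The set of such lacing diagrams is $L(\rr)$.
\end{defn}

\begin{lemma}\label{l:lace}
The pipe dream $P=P(P_1,\dots,P_n)$ lies in $\PP(v(\rr))$ if and only if
there is $\ww\in L(\rr)$, necessarily unique, with
$\check P_j\in\PP(\wt w_j)$ for all~$j$.
\end{lemma}

\begin{proof}
Assuming $\delta(P)=v(\rr)$, we need only show that $\delta(\check P_j)$
satisfies~\eqref{e:partial} for $k=r_{j-1}$ and $\ell=r_j$.  By~(a), this
says that $\delta(P_j)$ has no descent $i<k$ and that $\delta(P_j)^{-1}$
has no descent $i<\ell$.  A descent $i<k$ of $\delta(P_j)$ would give it
a reduced word ending in $s_i$, and so by~\eqref{e:rec} would produce a
descent in $X_{j-1}$.  But $X_{j-1}$ is increasing, since $v(\rr)$ is a
Zelevinsky permutation.  The claim about $\delta(P_j)^{-1}$ follows by
transposing $P$, because $v(\rr)^{-1}$ is a Zelevinsky permutation for
the ranks $r_n,\dots,r_0$.
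\end{proof}

\section{Padding and rank stability}\label{s:pad}

Fix $m\ge0$.  Let $m+\rr$ be the array $(m+r_{ij})$, and put
$m+\ww=(m+w_1,\dots,m+w_n)$.  The grid for the ranks $m+r_j$ has side
$d_m=d+m(n+1)$; write $D_m$ for its Ferrers shape.

In this larger grid, let $M_j$ list the first $m$ columns of block
column $j$ for $j\ge1$, and let $M_0$ list the last $m$ columns of block
column~$0$.  Rename the letters $1,\dots,d$ as the remaining columns,
preserving their order.  This does not affect sorting.  The block columns
of the larger grid are then $M_nY_n,\dots,M_1Y_1$ and $Y_0M_0$.  For
$v=X_0\cdots X_n\in S_d$, cut into words of lengths $r_0,\dots,r_n$, define
its \emph{padding}
\[
 v^+=(M_1X_0)(M_2X_1)\cdots(M_nX_{n-1})(X_nM_0)\in S_{d_m}.
\]
As a matrix, $v^+$ comes from $v$ by inserting an $m\times m$ identity
matrix at the northwest corner of each superantidiagonal block, and one
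more at the southeast corner of the grid.  The same description of
$v(1+\rr)$ is used in \cite[Section~4]{Mil05}.

\begin{lemma}\label{l:pad}
We have $v(m+\rr)=v(\rr)^+$ and $d(m+\rr)=d(\rr)$.  Every cross of every
pipe dream for $v(m+\rr)$ has index less than $d_m-m$.
\end{lemma}

\begin{proof}
The matrix $v(\rr)$ has no $1$ directly north or directly west of a
superantidiagonal block, so $v(\rr)^+$ is again a Zelevinsky
permutation.  Of the inserted $1$'s, each entry of the rank array counts
exactly the $m$ in the southeast corner.  Hence $v(\rr)^+=v(m+\rr)$.
This permutation fixes its last $m$ letters, so (b) gives the bound on
indices.

The length of a permutation counts the cells that lie both west of the
$1$ in their row and north of the $1$ in their column.  For $v(\rr)$ these
include all cells of $D$, so $d(\rr)$ counts such cells outside~$D$.  In
$v(\rr)^+$, a cell outside $D_m$ that is west of an inserted $1$ lies
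south of the $1$ in its column.  So the inserted rows contribute nothing
to $d(m+\rr)$, and by symmetry neither do the inserted columns.  The
status of every other cell is unchanged.
\end{proof}

\begin{prop}[Rank stability]\label{p:stable}
$L(m+\rr)=\{m+\ww\mid\ww\in L(\rr)\}$.
\end{prop}

\begin{proof}
Let $\ww'\in L(m+\rr)$, and take $P=P(P_1,\dots,P_n)$ with
$\check P_j\in\PP(\wt w'_j)$.  The southeast corner of each
superantidiagonal block has index $d_m-1$, so a cross of index $i$ in
$\check P_j$ has index $d_m-i$ in~$P$.  Lemma~\ref{l:pad} gives $i>m$.
Thus each $\wt w'_j$ fixes $1,\dots,m$, which means that $\ww'=m+\ww$ for
some lacing diagram $\ww$ with ranks $r_0,\dots,r_n$.

Since padding is injective, it remains to show that
$v_{m+\ww}=v_\ww^+$ for every such~$\ww$.  The permutation $m+\wt w_j$
of $2m+r_{j-1}+r_j$ letters fixes the first $m$ and the last~$m$.  Hence
$(m+w_j)^\circ$ does too, and it acts on the positions in between
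as~$w_j^\circ$.  If $X_j$ and $C_j$ solve~\eqref{e:rec} for $\ww$, then
\[
 (M_jY_j\;C_{j-1}M_0)*(m+w_j)^\circ=M_jX_{j-1}\;C_jM_0 .
\]
So the recursion for $m+\ww$, which starts from $Y_0M_0$, carries the
words $C_jM_0$ and emits $M_1X_0,\dots,M_nX_{n-1},X_nM_0$.  Their
concatenation is~$v_\ww^+$.
\end{proof}

\section{The limit formula}\label{s:main}

When a Laurent polynomial is evaluated on alphabets that are too short,
the missing variables at the end of each alphabet are set equal to~$1$.
For fixed finite alphabets, $\GG_{m+w}(\zz/\dot\zz)$ is independent of
$m$ once $m$ is large, and its eventual value is by definition the
\emph{stable double Grothendieck polynomial} $\hat\GG_w(\zz/\dot\zz)$
\cite{FK94}.  For a lacing diagram, put
\[
 \GG_\ww(\xx/\yy)=\prod_{j=1}^n\GG_{w_j}(\xx^{j-1}/\yy^j)
 \qquad\text{and}\qquad
 \hat\GG_\ww(\xx/\yy)=\prod_{j=1}^n\hat\GG_{w_j}(\xx^{j-1}/\yy^j).
\]
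In the theorem, $\xx^j$ and $\yy^j$ keep their size $r_j$ as $m$ grows.

\begin{thm}[{\cite[Theorem~12]{Mil05}}]\label{t:main}
For every rank array $\rr$, the limit
$G_\rr(\xx/\yy)=\lim_{m\to\infty}\KQ_{m+\rr}(\xx/\yy)$ exists, and
\[
 G_\rr(\xx/\yy)=\sum_{\ww\in L(\rr)}(-1)^{l(\ww)-d(\rr)}\,
 \hat\GG_\ww(\xx/\yy).
\]
It is symmetric in each of the alphabets
$\xx^0,\dots,\xx^n,\yy^n,\dots,\yy^0$.
\end{thm}

\begin{proof}
Let $m\ge\max_j r_j$, and expand $\KQ_{m+\rr}$ by
Proposition~\ref{p:pipe}.  Since the alphabets are reversed there, the
variables set to $1$ label the top $m$ rows and the leftmost $m$ columns
of every block.

Suppose $P\in\PP(v(m+\rr))$ has a cross in a block $B_{ji}$ with
$i\le j$, in row $a$ and column $b$ counted from the northwest corner of
that block.  The rows above the block and the columns to its left number
at least $d_m-(m+r_j)$ in total.  By Lemma~\ref{l:pad},
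\[
 d_m-(m+r_j)+a+b-1<d_m-m,
\]
so $a+b\le r_j\le m$.  The cross therefore has weight $1-1/1=0$.  Hence
only pipe dreams of the form $P=P(P_1,\dots,P_n)$ contribute.

By Lemma~\ref{l:lace} and Proposition~\ref{p:stable}, choosing such a $P$
in $\PP(v(m+\rr))$ amounts to choosing $\ww\in L(\rr)$ and then,
independently for each $j$, any $\check P_j\in\PP(m+\wt w_j)$.  Rotation
undoes the reversal of the alphabets, so a cross $(a,b)$ of $\check P_j$
has weight $1-x^{j-1}_a/y^j_b$.  By Lemma~\ref{l:pad}, the exponent of
$-1$ attached to $P$ is
\[
 |P\minus D_m|-d(m+\rr)=l(\ww)-d(\rr)
 +\sum_{j=1}^n\bigl(|\check P_j|-l(m+\wt w_j)\bigr).
\]
Summing over each $\check P_j$ by~\eqref{e:FK} gives
\[
 \KQ_{m+\rr}(\xx/\yy)=\sum_{\ww\in L(\rr)}(-1)^{l(\ww)-d(\rr)}\,
 \GG_{m+\ww}(\xx/\yy).
\]
The sum is finite, and $\GG_{m+\ww}(\xx/\yy)=\hat\GG_\ww(\xx/\yy)$ for
large~$m$.  This proves that the limit exists and has the stated value.
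It is symmetric because every $\KQ_{m+\rr}$ is, by
Proposition~\ref{p:pipe}.
\end{proof}

\begin{example}
Take ranks $1,2,1$ and $v(\rr)=2143$, so that $d(\rr)=1$.
Recursion~\eqref{e:rec} asks for $234*w_1^\circ=2\,C_1$ and
$(1\,C_1)*w_2^\circ=143$.  Thus $w_1^\circ$ and $w_2^\circ$ lie in
$\{1,s_2\}$ and are not both~$1$.  Equivalently, $(\wt w_1,\wt w_2)$ is
$(s_1,1)$, $(1,s_1)$, or $(s_1,s_1)$.  Since
$\hat\GG_{s_1}(\zz/\dot\zz)=1-\prod_p z_p/\prod_q\dot z_q$, the three
terms add up to $G_\rr=1-x^0_1x^1_1x^1_2/(y^1_1y^1_2y^2_1)$.
\end{example}

\begin{remark}\label{r:buch}
Buch \cite[Section~9]{Buch05} shows in addition that the sequence
$\KQ_{m+\rr}(\xx/\yy)$ is constant from $m=0$ on.  That statement is not
part of Theorem~\ref{t:main}, and we neither use nor reprove it.
\end{remark}

\section{Signs of quiver coefficients}\label{s:sign}

For completeness we recall, following \cite{Mil05,Buch05}, how the
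theorem yields sign alternation.  Write $\hat\GG_\lambda$ for the stable
polynomial of a grassmannian permutation of shape~$\lambda$.  Two outside
results are needed, neither of which was used above.

First, each $\hat\GG_w$ is a finite sum
$\sum_\lambda\alpha_w^\lambda\hat\GG_\lambda$ with integer coefficients
\cite[Theorem~6.13]{BuchLR}, and
$(-1)^{|\lambda|-l(\wt w)}\alpha_w^\lambda\ge0$ \cite[Theorem~4]{Las01}.

Second, by \cite[Theorem~4.1]{Buch02} and the ratio formula
\cite[Theorem~2.7]{KMS}, there is a unique finitely supported family of
integers $c_\mu(\rr)$, indexed by lists $\mu=(\mu_1,\dots,\mu_n)$ of
partitions, such that
\begin{equation}\label{e:coef}
 \KQ_{k+\rr}\big|_{\yy^j=\xx^j}
 =\sum_\mu c_\mu(\rr)\prod_{j=1}^n\hat\GG_{\mu_j}(\xx^{j-1}/\xx^j)
\end{equation}
for all $k\ge0$, where $\xx^j$ has size $k+r_j$.  These are Buch's
\emph{quiver coefficients}, up to conventions for conjugating partitions.

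\begin{cor}[\cite{Mil05,Buch05}]
We have $(-1)^{|\mu_1|+\cdots+|\mu_n|-d(\rr)}c_\mu(\rr)\ge0$.
\end{cor}

\begin{proof}
Replace $k$ by $m+k$ in~\eqref{e:coef}, set the last $m$ variables of
each alphabet to~$1$, and let $m$ grow.  This shows that both sides
of~\eqref{e:coef} equal $G_{k+\rr}|_{\yy^j=\xx^j}$.  Now apply
Theorem~\ref{t:main} to $k+\rr$, using Lemma~\ref{l:pad},
Proposition~\ref{p:stable}, and $\hat\GG_{k+w}=\hat\GG_w$.  Uniqueness
in~\eqref{e:coef} gives
\[
 c_\mu(\rr)=\sum_{\ww\in L(\rr)}(-1)^{l(\ww)-d(\rr)}
 \prod_{j=1}^n\alpha_{w_j}^{\mu_j},
\]
and every nonzero term has the asserted sign.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB93}
N.~Bergeron and S.~Billey, \emph{RC-graphs and Schubert polynomials},
Experiment. Math. \textbf{2} (1993), 257--269.

\bibitem{BFHTW}
B.~Brubaker, C.~Frechette, A.~Hardt, E.~Tibor, and K.~Weber,
\emph{Frozen pipes: lattice models for Grothendieck polynomials},
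Algebr. Comb. \textbf{6} (2023), 789--833.

\bibitem{Buch02}
A.~S. Buch, \emph{Grothendieck classes of quiver varieties},
Duke Math. J. \textbf{115} (2002), 75--103.

\bibitem{BuchLR}
A.~S. Buch, \emph{A Littlewood--Richardson rule for the $K$-theory of
Grassmannians}, Acta Math. \textbf{189} (2002), 37--78.

\bibitem{Buch05}
A.~S. Buch, \emph{Alternating signs of quiver coefficients},
J. Amer. Math. Soc. \textbf{18} (2005), 217--237.

\bibitem{BFR05}
A.~S. Buch, L.~M. Feh\'er, and R.~Rim\'anyi, \emph{Positivity of quiver
coefficients through Thom polynomials}, Adv. Math. \textbf{197} (2005),
306--320.

\bibitem{BF99}
A.~S. Buch and W.~Fulton, \emph{Chern class formulas for quiver
varieties}, Invent. Math. \textbf{135} (1999), 665--687.

\bibitem{Elk25}
M.~Elkin, \emph{Three formulas for CSM classes of open quiver loci},
arXiv:2511.17723.

\bibitem{FK94}
S.~Fomin and A.~N. Kirillov, \emph{Grothendieck polynomials and the
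Yang--Baxter equation}, Formal Power Series and Algebraic Combinatorics
(DIMACS, 1994), 183--190.

\bibitem{HST}
F.~Hivert, A.~Schilling, and N.~M. Thi\'ery, \emph{The biHecke monoid of
a finite Coxeter group}, arXiv:0912.2212.

\bibitem{KKR19}
R.~Kinser, A.~Knutson, and J.~Rajchgot, \emph{Three combinatorial
formulas for type $A$ quiver polynomials and $K$-polynomials},
Duke Math. J. \textbf{168} (2019), 505--551.

\bibitem{KM04}
A.~Knutson and E.~Miller, \emph{Subword complexes in Coxeter groups},
Adv. Math. \textbf{184} (2004), 161--176.

\bibitem{KMS}
A.~Knutson, E.~Miller, and M.~Shimozono, \emph{Four positive formulae for
type $A$ quiver polynomials}, Invent. Math. \textbf{166} (2006), 229--325.
Numbering follows the 2003 preprint, arXiv:math/0308142.

\bibitem{Las01}
A.~Lascoux, \emph{Transition on Grothendieck polynomials}, Physics and
Combinatorics (Nagoya, 2000), World Scientific, 2001, 164--179.

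\bibitem{LS82}
A.~Lascoux and M.-P. Sch\"utzenberger, \emph{Structure de Hopf de
l'anneau de cohomologie et de l'anneau de Grothendieck d'une vari\'et\'e
de drapeaux}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{295} (1982),
629--633.

\bibitem{LR25}
A.~Lindberg and J.~Rajchgot, \emph{Combinatorial proofs of the type $A$
quiver component formulas}, arXiv:2503.09888.

\bibitem{Mil05}
E.~Miller, \emph{Alternating formulas for $K$-theoretic quiver
polynomials}, Duke Math. J. \textbf{128} (2005), 1--17.
Numbering follows the 2003 preprint, arXiv:math/0312250.

\bibitem{Yong05}
A.~Yong, \emph{On combinatorics of quiver component formulas},
J. Algebraic Combin. \textbf{21} (2005), 351--371.

\end{thebibliography}

\end{document}
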